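\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\K}{\mathcal K}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[The Connes--Higson isomorphism]{A short proof that the
Connes--Higson construction is an isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a separable $C^*$-algebra and $B$ a stable $\sigma$-unital one.
Manuilov and Thomsen proved that the Connes--Higson construction identifies
the extensions of $SA$ by $B$, taken modulo asymptotically split extensions,
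with $[[S^2A,B]]$, and that this relation between extensions is the same as
homotopy. We give a short proof of both statements in the equivariant
setting. Injectivity comes from an explicit asymptotic section over a mapping
cylinder, and surjectivity from an explicit homotopy to a Toeplitz extension.
\end{abstract}

\maketitle

\section{Introduction}

Extensions enter $E$-theory through a construction of Connes and Higson,
\cite{CH}, which turns an extension of $A$ by $B$ into an asymptotic
homomorphism $SA\to B$. It is natural to ask how much of the extension
survives. Manuilov and Thomsen gave the answer in \cite{MT} for extensions of
a suspension by a stable algebra. Every homotopy class of asymptotic
homomorphisms occurs, and two extensions give the same class exactly when the
addition of an asymptotically split extension makes them unitarily
equivalent. Thus $E$-theory has a description in the manner of Brown, Douglas
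and Fillmore, \cite{BDF}, with asymptotically split extensions in the place
of split ones. The replacement is necessary, as Kirchberg's non-invertible
extensions show, \cite{Ki}.

The proof in \cite{MT} passes through asymptotic homomorphisms into the
corona algebra. It uses two versions of Voiculescu's tridiagonal projections,
\cite{V}, and a theorem which replaces homotopies by equicontinuous ones with
the help of \cite{HR}. It also uses the exact sequences of $E$-theory and
equivariant forms of results from \cite{DL} and \cite{H-LT}. The later papers
\cite{MT2} and \cite{MT3} carry the method further, and the second of them
obtains the isomorphism for a wider class of algebras. The proof given here
needs none of these tools. Its input is the basic formalism of asymptotic
homomorphisms and classical Bott periodicity, both of which are used in
\cite{MT} as well.

For injectivity we leave the corona algebra aside and work with the quotient
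map $p$ of the extension. When the Connes--Higson class vanishes, $Sp$ has a
right inverse up to asymptotic homotopy. Bott periodicity trades the
suspension for a stabilization, and homotopy lifting turns a right inverse up
to homotopy into an asymptotic splitting. The first and the last of these
steps both come from the formula
\[
f\otimes x\ \longmapsto\ f\bigl(s+(1-s)u_t\bigr)x ,
\]
in which $u_t$ is a quasicentral approximate unit. This is the formula behind
Borsuk's homotopy extension theorem, with $u_t$ as the Urysohn function.

Several ingredients have predecessors. Carri\'on and Schafhauser, \cite{CS},
lifted homotopies of asymptotic homomorphisms under additional hypotheses on
the domain or on the extension. The idea of lifting homotopies by means of
mapping cylinders and quasicentral approximate units is due to Shulman,
\cite{Sh}, who works with generators and relations and gives applications to
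extension groups. Her lifting theorems start from a $*$-homomorphism which
lifts, whereas Lemma~\ref{lift} below starts from an asymptotic one.
Lemma~\ref{glue} is a form of the usual argument for half-exactness of
$E$-theory, cf.\ \cite{CH}, \cite{GHT}. The inverse map, and the identity in
Lemma~\ref{toep} on which it rests, are due to Manuilov and Thomsen,
\cite{MT1}, \cite{MT}; we derive that identity from a single homotopy. What
we contribute is the direct route to injectivity and the short proofs of the
steps.

As in \cite{MT}, a locally compact group acts throughout. This costs nothing
beyond choosing the approximate units asymptotically invariant.

\section{The extension group and the Connes--Higson map}

Fix a locally compact, $\sigma$-compact group $G$. A \emph{$G$-algebra} is a
$C^*$-algebra on which $G$ acts by automorphisms, continuously in the
point-norm topology. Until Remark~\ref{sigma} the $G$-algebras $A,B,C,D,X$
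are separable. All $*$-homomorphisms are equivariant. The action is trivial
on $M_n$, on the compact operators $\K$, on $C[0,1]$ and on $S=C_0(0,1)$. We
write $SA=S\otimes A$ and $IA=C[0,1]\otimes A$, and we let
$\iota_A:A\to\K\otimes A$ be the embedding given by a rank one projection.
The four standard facts that we quote are labelled (F1)--(F4).

\medskip
\noindent\textbf{(F1)} \emph{An action of $G$ by automorphisms of a
$C^*$-algebra is continuous if it is continuous on an invariant ideal and on
the quotient by that ideal.} See \cite[Theorem 2.1]{Th} and \cite{Br}.
\medskip

An \emph{asymptotic homomorphism} $\pi:A\to B$ is a family of maps $\pi_t$,
$t\in[1,\infty)$, such that each $t\mapsto\pi_t(a)$ is bounded and
continuous, and the induced map $A\to C_b([1,\infty),B)/C_0([1,\infty),B)$ is
an equivariant $*$-homomorphism. Write $x_t\sim y_t$ when $\|x_t-y_t\|\to0$.
We call $\pi$ and $\pi'$ \emph{asymptotically equal} when
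$\pi_t(a)\sim\pi'_t(a)$ for all $a$; it is enough to check this on a set with
dense span. We call $\pi$ \emph{equicontinuous} when the maps
$(a,g)\mapsto g\cdot\pi_t(a)$ form an equicontinuous family. A homotopy is an
asymptotic homomorphism $A\to IB$, and $[[A,B]]$ is the set of homotopy
classes. We use the same symbol for a map and its class.

\begin{lemma}\label{exact}
Let $p:X\to D$ be a surjective $*$-homomorphism, $h:A\to D$ a
$*$-homomorphism, and $\pi:A\to X$ an asymptotic homomorphism with
$p(\pi_t(a))\sim h(a)$ for all $a$. Then $\pi$ is asymptotically equal to an
equicontinuous $\pi'$ with $p\circ\pi'_t=h$ for all $t$.
\end{lemma}

\begin{proof}
Consider the $C^*$-algebra
\[
Y=\{(a,y)\in A\oplus C_b([1,\infty),X):\ y(t)\sim\pi_t(a),\
p(y(t))=h(a)\text{ for all }t\}.
\]
It maps onto $A$, because $C_0([1,\infty),X)$ maps onto $C_0([1,\infty),D)$.
The kernel is $C_0([1,\infty),\ker p)$, so $Y$ is a separable $G$-algebra by
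(F1). The Bartle--Graves theorem gives a continuous section
$a\mapsto(a,y_a)$. Put $\pi'_t(a)=y_a(t)$.
\end{proof}

The case $D=0$ shows that every asymptotic homomorphism can be taken to be
equicontinuous.

\medskip
\noindent\textbf{(F2)} \emph{The sets $[[A,B]]$ are the morphisms of a
category, in which composition with a $*$-homomorphism is the obvious one and
the maximal tensor product is a bifunctor. For equicontinuous $\theta:A\to B$
and $R:B\to C$, the composite is represented by an asymptotic homomorphism
$\pi$ such that $\pi_t(a)\sim R_{r(t)}(\theta_t(a))$ for all $a$ in a dense
subset of $A$, where $r$ is a continuous function tending to infinity.} See
\cite{CH} and \cite[Chapters 2--4]{GHT}.\footnote{It does no harm if a
reference assumes $G$ second countable. The action of $G$ on finitely many
separable algebras factors through a second countable quotient.}
\medskip

Let $q:M(B)\to Q(B)=M(B)/B$ be the quotient map. An \emph{extension} of $D$
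by $B$ is a $*$-homomorphism $\varphi:D\to Q(B)$. By (F1) it gives an exact
sequence of $G$-algebras
\begin{equation}\label{ext}
0\longrightarrow B\longrightarrow X\overset{p}{\longrightarrow}D
\longrightarrow0,
\end{equation}
with $X=\{(d,m)\in D\oplus M(B):\varphi(d)=q(m)\}$. The extension is
\emph{asymptotically split} if $\varphi=q\circ\pi_t$ for all $t$, for some
asymptotic homomorphism $\pi:D\to M(B)$. Two extensions are \emph{unitarily
equivalent}, written $\varphi\approx\psi$, if $\psi=\Ad q(w)\circ\varphi$ for
a unitary $w\in M(B)$ with $q(w)$ invariant. They are \emph{homotopic} if
they are the endpoints of an extension $D\to Q(IB)$, and \emph{strongly
homotopic} if they are the endpoints of a $*$-homomorphism $D\to IQ(B)$.
Since $IQ(B)\subseteq Q(IB)$, strong homotopy implies homotopy.

\medskip
\noindent\textbf{(F3)} \emph{Given \eqref{ext}, there is a norm-continuous
path $0\le u_t\le1$ in $B$ with}
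\[
u_tb\sim b,\qquad u_tx\sim xu_t,\qquad g\cdot u_t\sim u_t
\qquad(b\in B,\ x\in X,\ g\in G).
\]
\emph{It determines an asymptotic homomorphism $CH(\varphi):SD\to B$ by}
\[
CH(\varphi)_t(f\otimes p(x))\sim f(u_t)x\qquad(f\in S,\ x\in X).
\]
\emph{The class of $CH(\varphi)$ is independent of $u_t$ and depends only on
the homotopy class of $\varphi$. Moreover
$CH(\varphi\circ h)=CH(\varphi)\circ Sh$ for every $*$-homomorphism $h$ into
$D$.} See \cite[Lemma 1.4]{K}, \cite{CH} and \cite[Chapter 5]{GHT}.
\medskip

We call $B$ \emph{weakly stable} if $B\cong\K\otimes B$ equivariantly. In
that case we identify $M_n\otimes B$ and $\K\otimes B$ with $B$ through
Hilbert space unitaries acting on the factor $\K$. Another choice changes
these identifications only by an invariant unitary in $M(B)$. Block diagonal
sum now defines an addition $\oplus$ of extensions and of asymptotic
homomorphisms. It makes $[[SD,B]]$ an abelian group, and $CH$ is additive.
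The map $\iota_B$ becomes conjugation by an isometry in $M(\K)$, and it
carries $\varphi$ to $\varphi\oplus0$. This isometry is joined to $1$ by a
strictly continuous path of isometries. Hence $\varphi\oplus0$ is homotopic
to $\varphi$, and $\iota_B\circ x=x$ for $x\in[[A,B]]$.

Following \cite{MT}, we call $\varphi$ and $\psi$ \emph{stably unitarily
equivalent} if $\varphi\oplus\lambda\approx\psi\oplus\lambda$ for some
asymptotically split $\lambda$. We let $\Ext(SA,B)$ be the semigroup of
equivalence classes of extensions of $SA$ by $B$. The definition in \cite{MT}
admits only \emph{semi-invertible} extensions, meaning direct summands of
asymptotically split ones; by Corollary~\ref{inj} this is no restriction. Let
$\alpha$ be the automorphism of $SA$ which reverses the interval.

\begin{lemma}\label{easy}
Let $B$ be weakly stable and let $\varphi,\psi$ be extensions of $SA$ by $B$.
\begin{enumerate}
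\item[a)] $\varphi\oplus(\varphi\circ\alpha)$ is strongly homotopic to $0$.
\item[b)] If $\varphi$ and $\psi$ are stably unitarily equivalent, then
$\varphi\oplus0$ and $\psi\oplus0$ are strongly homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_\theta$ be the rotation matrix of angle $\theta\in[0,\pi/2]$. For any
unitary $v$, the path $\diag(v,1)U_\theta\diag(v^*,1)U_\theta^*$ joins $1$ to
$\diag(v,v^*)$.

a) The $*$-homomorphisms $S\to M_2\otimes S$ correspond to the unitaries in
$1+M_2\otimes S$. Taking $v(s)=e^{2\pi is}$, we see that $\diag(\id,\alpha)$
is null-homotopic on $S$. Now tensor with $A$ and apply $\varphi$.

b) Let $v\in M_2(Q(B))$ be an invariant unitary which conjugates
$\diag(\varphi,\lambda)$ to $\diag(\psi,\lambda)$. The path above gives a
strong homotopy from $\diag(\varphi,\lambda,0,0)$ to
$\diag(\psi,\lambda,0,0)$. Add $\lambda\circ\alpha$ to both, remove
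$\lambda\oplus(\lambda\circ\alpha)$ by a), and merge the four zero summands
into one.
\end{proof}

Stable unitary equivalence therefore implies homotopy, and we obtain an
additive map $CH:\Ext(SA,B)\to[[S^2A,B]]$.

Finally we recall Bott periodicity. Regard $S$ as $C_0(\mathbb T\setminus\{1\})$.
On $l_2(\mathbb Z)$ let $T=\sum_n e_{n,n+1}$ and $P=\sum_{n\ge1}e_{nn}$. The
Toeplitz extension of $S$ by $\K$ is $\tau(f)=q(f(T)P)$. Put
\[
\xi=CH(\tau):S^2\to\K,\qquad
\xi_2=\id_{M_2}\otimes\,\xi:M_2\otimes S^2\to M_2\otimes\K\cong\K .
\]

\noindent\textbf{(F4)} \emph{There is a $*$-homomorphism
$\chi_0:S\to M_2\otimes S^3$ with $(\xi_2\otimes\id_S)\circ\chi_0=\iota_S$ in
$[[S,\K\otimes S]]$.}
\medskip

Indeed, $[[S,\K\otimes S]]\cong K_1(S)=\mathbb Z$, and $\xi\otimes\id_S$
induces the Bott isomorphism $K_1(S^3)\to K_1(S)$ up to sign, cf.\ \cite{CH},
\cite[\S25]{Bl}. Both generators of $K_1(S^3)=\pi_3(U(2))$ are given by
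unitaries in $1+M_2\otimes S^3$, that is, by $*$-homomorphisms
$S\to M_2\otimes S^3$. One of the two serves as $\chi_0$.

With $\chi=\chi_0\otimes\id_A:SA\to M_2\otimes S^3A$ we then have
\begin{equation}\label{bott}
(\xi_2\otimes\id_{SA})\circ\chi=\iota_{SA}\quad\text{in }[[SA,\K\otimes SA]].
\end{equation}

\section{On lifting of homotopies}

In this section \eqref{ext} is any exact sequence of separable $G$-algebras
and $\varphi$ is its Busby invariant. No stability is assumed. The mapping
cylinder of $p$ is
\[
Z=\{(F,x)\in ID\oplus X:\ F(1)=p(x)\}.
\]
The $*$-homomorphism $\rho:IX\to Z$ given by $\rho(y)=(p\circ y,\,y(1))$ is
surjective, and its kernel is $C_0[0,1)\otimes B$.

\begin{lemma}\label{cyl}
There is an equicontinuous asymptotic homomorphism $R:Z\to IX$ with
$\rho\circ R_t=\id_Z$ for all $t$, such that the maps $F\mapsto R_t(F,0)(0)$,
$F\in SD$, take values in $B$ and represent $CH(\varphi)$.
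\end{lemma}

\begin{proof}
Take $u_t$ as in (F3). For $f\in C[0,1]$ and $s\in[0,1]$ put
$f_{t,s}=f(s+(1-s)u_t)$, an element of the unitization of $X$. Uniformly in
$s$ we have
\[
f_{t,s}\,x\sim x\,f_{t,s},\qquad g\cdot f_{t,s}\sim f_{t,s},\qquad
f_{t,s}\,b\sim f(1)b\qquad(x\in X,\ g\in G,\ b\in B).
\]
This is clear for polynomials and follows for all $f$ by approximation. By
the first two relations, $f\otimes x\mapsto(f_{t,s}\,x)_{t,s}$ defines an
equivariant $*$-homomorphism
\[
IX\to C_b([1,\infty),IX)/C_0([1,\infty),IX).
\]
By the third, it vanishes on $\ker\rho$. So there is an asymptotic
homomorphism $R:Z\to IX$ with
\begin{equation}\label{formula}
R_t(\rho(f\otimes x))(s)\sim f\bigl(s+(1-s)u_t\bigr)x ,
\end{equation}
uniformly in $s$. The right side has image $f(s)p(x)$ in $D$, and it equals
$f(1)x$ when $s=1$. Hence $\rho(R_t(z))\sim z$ for all $z\in Z$. By
Lemma~\ref{exact} we may take $R$ equicontinuous with $\rho\circ R_t=\id_Z$.

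For $F\in SD$ we now have $p(R_t(F,0)(0))=F(0)=0$. For $f\in S$ we have
$\rho(f\otimes x)=(f\otimes p(x),0)$, and \eqref{formula} at $s=0$ is the
definition of $CH(\varphi)$.
\end{proof}

\begin{lemma}\label{lift}
Let $h:A\to D$ be a $*$-homomorphism. If $h=p\circ\sigma$ in $[[A,D]]$ for
some $\sigma\in[[A,X]]$, then there is an asymptotic homomorphism
$\pi:A\to X$ with $p\circ\pi_t=h$ for all $t$.
\end{lemma}

\begin{proof}
A homotopy $\Phi$ from $h$ to $p\circ\sigma$ gives an asymptotic homomorphism
$\theta=(\Phi,\sigma):A\to Z$. We may take $\theta$ equicontinuous, and then
still $\Phi_t(a)(0)\sim h(a)$. Compose $\theta$ with $R$ as in (F2) and
evaluate at $0$. This gives an asymptotic homomorphism $\pi:A\to X$ such that
\[
p(\pi_t(a))\sim p\bigl(R_{r(t)}(\theta_t(a))(0)\bigr)=\Phi_t(a)(0)\sim h(a)
\]
for $a$ in a dense subset of $A$. Hence $p(\pi_t(a))\sim h(a)$ for all $a$,
and Lemma~\ref{exact} applies.
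\end{proof}

\begin{lemma}\label{glue}
If $CH(\varphi)=0$ in $[[SD,B]]$, then $Sp\circ\sigma=\id_{SD}$ for some
$\sigma\in[[SD,SX]]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{cyl} there is an asymptotic homomorphism $H:SD\to C([-1,0],B)$
with $H_t(F)(-1)=0$ and $H_t(F)(0)=R_t(F,0)(0)$. Put
\[
\sigma_t(F)(s)=\begin{cases}H_t(F)(s),&-1\le s\le0,\\
R_t(F,0)(s),&\phantom{-}0\le s\le1.\end{cases}
\]
Since $R_t(F,0)(1)=0$, this is an asymptotic homomorphism from $SD$ to
$C_0((-1,1),X)\cong SX$. The function $p\circ\sigma_t(F)$ is $F$ extended by
zero to $(-1,1)$. Extension by zero is homotopic to $\id_{SD}$.
\end{proof}

\section{Turning asymptotic homomorphisms into extensions}

A \emph{discretization} of an asymptotic homomorphism $\pi$ is an increasing
sequence $t_n\to\infty$ in $[1,\infty)$ such that
\[
\lim_{n\to\infty}\ \sup_{t\in[t_n,t_{n+1}]}\|\pi_t(a)-\pi_{t_n}(a)\|=0
\]
for all $a$. To obtain one, fix a dense sequence in the domain. Subdivide
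$[k,k+1]$ so finely that on each piece $\pi_t(a)$ varies by less than $1/k$
for the first $k$ terms $a$ of the sequence. The condition then holds for all
$a$, because $\limsup_t\|\pi_t(a)-\pi_t(a')\|\le\|a-a'\|$.

We first supply the infinite direct sums that are invoked in \cite{MT}.

\begin{lemma}\label{absorb}
Let $B$ be weakly stable. For every asymptotically split extension $\lambda$
of $D$ by $B$ there is an asymptotically split extension $\lambda^\infty$
with $\lambda\oplus\lambda^\infty\approx\lambda^\infty$.
\end{lemma}

\begin{proof}
Write $\lambda=q\circ\pi_t$, discretize $\pi$, and put
\[
\Lambda_t(d)=\diag\bigl(\pi_{\max(t,t_1)}(d),\ \pi_{\max(t,t_2)}(d),\ \dots
\bigr)\in M(\K\otimes B).
\]
This is an asymptotic homomorphism. Only finitely many entries move while $t$
stays bounded, and they move by elements of $B$. So
$\lambda^\infty=q\circ\Lambda_t$ is independent of $t$, and it is therefore
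an asymptotically split extension. The sum $\lambda\oplus\lambda^\infty$ is
represented by $\diag(\pi_{t_1},\pi_{t_1},\pi_{t_2},\dots)$. This agrees with
$\Lambda_1$ modulo $\K\otimes B$, since the differences
$\pi_{t_{n+1}}(d)-\pi_{t_n}(d)$ lie in $B$ and tend to $0$.
\end{proof}

Now let $B$ be any separable $G$-algebra. For a bounded sequence
$(b_n)_{n\ge1}$ in $B$ put
\[
\Delta(b_n)=\sum_{n\ge1}e_{nn}\otimes b_n\in M(\K(l_2(\mathbb Z))\otimes B).
\]
This element lies in $\K\otimes B$ when $b_n\to0$, and it commutes with $T$
modulo $\K\otimes B$ when $b_{n+1}-b_n\to0$. An asymptotic homomorphism
$\psi:C\to B$ with a discretization $(t_n)$ therefore gives an extension
\[
E(\psi):SC\to Q(\K\otimes B),\qquad
E(\psi)(f\otimes c)=q\bigl(f(T)\,\Delta(\psi_{t_n}(c))\bigr).
\]
This is the $E$-construction of \cite{MT1}, \cite{MT}.

\begin{lemma}\label{toep}
$CH(E(\psi))=\xi\otimes\psi$ in $[[S^2C,\K\otimes B]]$.
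\end{lemma}

\begin{proof}
Suppose first that $\psi=h$ is a $*$-homomorphism. Then
$E(h)(f\otimes c)=q(f(T)P\otimes h(c))$. Let $v_t\in\K$ be the path that
defines $\xi$, and let $w_t$ be an asymptotically invariant approximate unit
in $B$. We may compute $CH(E(h))$ with $u_t=v_t\otimes w_t$. For $k\in S$,
polynomial approximation gives
\[
k(v_t\otimes w_t)\bigl(f(T)P\otimes h(c)\bigr)\sim k(v_t)f(T)P\otimes h(c).
\]
Thus $CH(E(h))=\xi\otimes h$.

For general $\psi$ we use the separable $G$-algebra
\[
Y=\{(c,y)\in C\oplus C_b([1,\infty),B):\ y(t)\sim\psi_t(c)\}
\]
and the $*$-homomorphisms $\kappa(c,y)=c$ and $h(c,y)=y(1)$. The formula
\[
\sigma_t(c)=\bigl(c,\ r\mapsto\psi_{\max(r,t)}(c)\bigr)
\]
defines an asymptotic homomorphism $\sigma:C\to Y$ with
$\kappa\circ\sigma_t=\id_C$ and $h\circ\sigma_t=\psi_t$.

For $(c,y)\in Y$ define $y_n\in IB$ by $y_n(s)=y(\min(t_n,1/s))$, where
$1/0=\infty$. The norm of $y_{n+1}-y_n$ is at most the oscillation of $y$ on
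$[t_n,t_{n+1}]$, which tends to $0$. Hence
\[
f\otimes(c,y)\longmapsto q\bigl(f(T)\,\Delta(y_n)\bigr)
\]
is an extension of $SY$ by $\K\otimes IB$. At $s=0$ it is
$E(\psi)\circ S\kappa$, and at $s=1$ it is $E(h)$. By (F3) and the first
case,
\[
CH(E(\psi))\circ S^2\kappa=CH(E(h))=\xi\otimes h .
\]
Composing on the right with $S^2\sigma$ gives the assertion.
\end{proof}

\section{The main results}

From now on $B$ is weakly stable.

\begin{lemma}\label{kernel}
Let $\varphi$ be an extension of $SA$ by $B$ with $CH(\varphi)=0$. Then
$\varphi\oplus0$ is asymptotically split.
\end{lemma}

\begin{proof}
Put $D=SA$, form \eqref{ext}, and take $\sigma$ from Lemma~\ref{glue}. Then
$\sigma'=\id_{M_2\otimes S}\otimes\,\sigma$ is a right inverse of
$\id_{M_2\otimes S^2}\otimes\,p$. Let $\eta\in[[D,\K\otimes X]]$ be the
composite
\[
D\xrightarrow{\ \chi\ }M_2\otimes S^2D\xrightarrow{\ \sigma'\ }
M_2\otimes S^2X\xrightarrow{\ \xi_2\otimes\id_X\ }\K\otimes X .
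\]
By (F2) and \eqref{bott},
\[
(\id_\K\otimes\,p)\circ\eta
=(\xi_2\otimes\id_D)\circ(\id_{M_2\otimes S^2}\otimes\,p)\circ\sigma'\circ\chi
=(\xi_2\otimes\id_D)\circ\chi=\iota_D .
\]
Lemma~\ref{lift}, applied to $\id_\K\otimes\,p$, gives an asymptotic
homomorphism $\pi:D\to\K\otimes X$ with
$(\id_\K\otimes\,p)\circ\pi_t=\iota_D$ for all $t$. Its composite with the
canonical map $\K\otimes X\to M(\K\otimes B)$ is an asymptotic splitting of
$\varphi\oplus0$.
\end{proof}

\begin{cor}\label{inj}
Every extension of $SA$ by $B$ is semi-invertible. Two such extensions
$\varphi,\psi$ with $CH(\varphi)=CH(\psi)$ are stably unitarily equivalent.
\end{cor}

\begin{proof}
By Lemma~\ref{easy}~a) we have $CH(\varphi)+CH(\varphi\circ\alpha)=0$. So
$\lambda_1=\varphi\oplus(\varphi\circ\alpha)\oplus0$ is asymptotically split
by Lemma~\ref{kernel}, which is the first claim. If $CH(\psi)=CH(\varphi)$,
then $\lambda_2=\psi\oplus(\varphi\circ\alpha)\oplus0$ is asymptotically
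split as well. Put $\lambda=\lambda_1^\infty\oplus\lambda_2^\infty$. By
Lemma~\ref{absorb},
\[
\varphi\oplus\lambda\approx\varphi\oplus\lambda_2\oplus\lambda
\approx\psi\oplus\lambda_1\oplus\lambda\approx\psi\oplus\lambda .\qedhere
\]
\end{proof}

For an asymptotic homomorphism $x:S^2A\to B$ put
$\beta(x)=\id_{M_2}\otimes\,x$. We always move the factor $M_2$ to the left.
Then $E(\beta(x))\circ\chi$ is an extension of $SA$ by
$M_2\otimes\K\otimes B\cong B$.

\begin{lemma}\label{surj}
$CH(E(\beta(x))\circ\chi)=x$ in $[[S^2A,B]]$.
\end{lemma}

\begin{proof}
By (F3), Lemma~\ref{toep} and (F2), the left side is
\[
(\xi_2\otimes x)\circ S\chi
=(\id_\K\otimes\,x)\circ(\xi_2\otimes\id_{S^2A})\circ S\chi .
\]
Number the suspension coordinates in the target $M_2\otimes S^4A$ of $S\chi$
as $0,1,2,3$. Here $\xi_2$ acts on the coordinates $0,1$ and leaves $2,3$. In
the suspension of \eqref{bott} it acts on $1,2$ and leaves $0,3$. The two
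arrangements differ by a cyclic permutation of $0,1,2$. This is a rotation of
$\mathbb R^3$, so it is homotopic to the identity. Hence
$(\xi_2\otimes\id_{S^2A})\circ S\chi=\iota_{S^2A}$, and the left side equals
$(\id_\K\otimes\,x)\circ\iota_{S^2A}=\iota_B\circ x=x$.
\end{proof}

We can now prove the two theorems of \cite{MT}.

\begin{thm}\label{main1}
For separable $G$-algebras $A$ and $B$ with $B$ weakly stable, $\Ext(SA,B)$
is a group and
\[
CH:\Ext(SA,B)\to[[S^2A,B]]
\]
is an isomorphism. Its inverse is $\chi^*\circ E\circ\beta$.
\end{thm}

\begin{proof}
The map is well defined and additive by Lemma~\ref{easy} and (F3). It is
injective by Corollary~\ref{inj} and surjective by Lemma~\ref{surj}, and its
target is a group. Lemma~\ref{surj} and injectivity also show that the class
of $E(\beta(x))\circ\chi$ depends neither on the representative $x$ nor on
the discretization, and that it equals $CH^{-1}(x)$.
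\end{proof}

\begin{thm}\label{main2}
With $A$ and $B$ as above, the following are equivalent for extensions
$\varphi,\psi$ of $SA$ by $B$:
\begin{enumerate}
\item[1)] they are stably unitarily equivalent;
\item[2)] $\varphi\oplus0$ is strongly homotopic to $\psi\oplus0$;
\item[3)] they are homotopic.
\end{enumerate}
\end{thm}

\begin{proof}
1) $\Rightarrow$ 2) is Lemma~\ref{easy}~b). 2) $\Rightarrow$ 3) holds because
adding $0$ does not change the homotopy class of an extension.
3) $\Rightarrow$ 1) follows from (F3) and Corollary~\ref{inj}.
\end{proof}

\begin{remark}\label{sigma}
Both theorems hold when the weakly stable algebra $B$ is only
$\sigma$-unital. Fact (F3) remains valid, so only the proofs of
Lemmas~\ref{kernel} and~\ref{surj} need a change.

In Lemma~\ref{kernel}, choose an equicontinuous null-homotopy of
$CH(\varphi)$. Let $X_0\subseteq X$ be a separable $G$-subalgebra which maps
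onto $SA$ and contains all $u_t$ and all values of the null-homotopy. The
extension $0\to B\cap X_0\to X_0\to SA\to0$ has trivial Connes--Higson class.
The proof then produces $\pi$ with values in
$\K\otimes X_0\subseteq\K\otimes X$.

In Lemma~\ref{surj}, take $x$ equicontinuous. Its values lie in a separable
$G$-subalgebra $B_0$ which contains a strictly positive element of $B$. The
computation over $B_0$ gives $CH(E(\beta(x))\circ\chi)=\iota_{B_0}\circ x$.
An approximate unit of $\K\otimes B_0$ is also one for $\K\otimes B$. Hence
the same path $u_t$ computes the class over $B$, which is $\iota_B\circ x=x$.
\end{remark}

\begin{thebibliography}{H-LT}

\bibitem[Bl]{Bl} B. Blackadar, \emph{$K$-theory for operator algebras},
2nd ed., Cambridge University Press, 1998.

\bibitem[Br]{Br} L. G. Brown, \emph{Continuity of actions of groups and
semigroups on Banach spaces}, J. London Math. Soc. 62 (2000), 107--116.

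\bibitem[BDF]{BDF} L. G. Brown, R. G. Douglas and P. A. Fillmore,
\emph{Extensions of $C^*$-algebras and $K$-homology}, Ann. of Math. 105
(1977), 265--324.

\bibitem[CS]{CS} J. R. Carri\'on and C. Schafhauser, \emph{An asymptotic
homotopy lifting property}, arXiv:2311.06677.

\bibitem[CH]{CH} A. Connes and N. Higson, \emph{D\'eformations, morphismes
asymptotiques et $K$-th\'eorie bivariante}, C. R. Acad. Sci. Paris S\'er. I
Math. 311 (1990), 101--106.

\bibitem[DL]{DL} M. Dadarlat and T. A. Loring, \emph{$K$-homology, asymptotic
representations, and unsuspended $E$-theory}, J. Funct. Anal. 126 (1994),
367--383.

\bibitem[GHT]{GHT} E. Guentner, N. Higson and J. Trout, \emph{Equivariant
$E$-theory for $C^*$-algebras}, Mem. Amer. Math. Soc. 148 (2000), no. 703.

\bibitem[HR]{HR} J. Hjelmborg and M. R{\o}rdam, \emph{On stability of
$C^*$-algebras}, J. Funct. Anal. 155 (1998), 153--170.

\bibitem[H-LT]{H-LT} T. G. Houghton-Larsen and K. Thomsen, \emph{Universal
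(co)homology theories}, $K$-Theory 16 (1999), 1--27.

\bibitem[K]{K} G. G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov
conjecture}, Invent. Math. 91 (1988), 147--201.

\bibitem[Ki]{Ki} E. Kirchberg, \emph{On non-semisplit extensions, tensor
products and exactness of group $C^*$-algebras}, Invent. Math. 112 (1993),
449--489.

\bibitem[MT]{MT} V. Manuilov and K. Thomsen, \emph{The Connes--Higson
construction is an isomorphism}, arXiv:math/0004181.

\bibitem[MT1]{MT1} V. Manuilov and K. Thomsen, \emph{Asymptotically split
extensions and $E$-theory}, St. Petersburg Math. J. 12 (2001), 819--830.

\bibitem[MT2]{MT2} V. Manuilov and K. Thomsen, \emph{$E$-theory is a special
case of $KK$-theory}, arXiv:math/0209088.

\bibitem[MT3]{MT3} V. Manuilov and K. Thomsen, \emph{Shape theory and
extensions of $C^*$-algebras}, arXiv:1007.1663.

\bibitem[Sh]{Sh} T. Shulman, \emph{Homotopy lifting, asymptotic
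homomorphisms, and traces}, arXiv:2508.00125.

\bibitem[Th]{Th} K. Thomsen, \emph{Equivariant $KK$-theory and
$C^*$-extensions}, $K$-Theory 19 (2000), 219--249.

\bibitem[V]{V} D. Voiculescu, \emph{A note on quasi-diagonal $C^*$-algebras
and homotopy}, Duke Math. J. 62 (1991), 267--271.

\end{thebibliography}

\end{document}
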